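\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,bm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\bW}{{\bm W}}
\newcommand{\cW}{\bm{\mathcal{W}}}
\newcommand{\bD}{{\bm D}}
\newcommand{\cD}{\bm{\mathcal{D}}}
\newcommand{\bH}{{\bm H}}
\newcommand{\bC}{{\bm C}}
\newcommand{\bh}{{\bm h}}
\newcommand{\bbh}{\bar{\bm h}}
\newcommand{\be}{{\bm e}}
\newcommand{\bc}{{\bm c}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bzero}{{\bm 0}}
\newcommand{\bbPi}{\bar{\bm \Pi}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\setU}{\mathcal{U}}
\newcommand{\setV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rank-One Solutions in Robust MISO Downlink Transmit Optimization:
A Short Proof via a Power Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
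\maketitle

\begin{abstract}
This paper revisits transmit power minimization in the multiuser multi-input single-output (MISO) downlink, where each user's rate target must be met for every channel in a given ball.
Ma, Pan, So and Chang proved that the optimal transmit covariances all have rank one when the balls are small enough, in an explicit sense, compared with the separation between the users' channels.
Their proof passes through a semidefinite relaxation of the channel sets, a minimax duality theorem, and an estimate of Lagrange multipliers.
We prove the same theorem, with the same constants, by a direct argument.
If a covariance has rank two or more, we withdraw some of its power along a suitable direction and share that power equally among the zero-forcing beams.
Completing one square shows that every rate constraint becomes slack, so the design was not optimal.
Nothing beyond elementary linear algebra is used.
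The argument also gives existence and uniqueness of the solution, and it covers the other channel error models treated in the original paper.
\end{abstract}

\section{Introduction}

A multi-antenna base station can serve several users at once by linear precoding, provided that it knows their channels well enough to keep the interference under control.
Since its channel state information (CSI) is never exact, the precoder has to tolerate errors.
Outage-based designs do so by meeting each user's target with high probability~\cite{Wang14}.
Worst-case designs meet it for every error in a bounded set, and they have been handled both by convex restriction~\cite{Shenouda07,Huang13} and by semidefinite relaxation (SDR)~\cite{Zheng08}.

In the SDR approach one optimizes transmit covariances of unrestricted rank.
The optimal covariances found in simulations nevertheless have rank one nearly always~\cite{Zheng08,Song12,Chang11,Ma17}.
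Whenever this happens, one beam per user is an optimal transmit strategy, and the nonconvex robust beamforming problem has been solved exactly.
It is therefore useful to know when it happens and why.

\subsection{Focus of this Paper and Contribution}

Our subject is the worst-case rate-constrained problem with spherically bounded CSI errors.
With exact CSI, a feasible instance always has a rank-one solution~\cite{Bengtsson01,Huang10}.
With errors, Song {\em et al.}~\cite{Song12} obtained a sufficient condition that involves the unknown optimal value.
Chang, Ma and Chi~\cite{Chang11} linked the problem to a maximin problem and obtained a condition in the form of a uniqueness hypothesis.
Ma, Pan, So and Chang~\cite[Theorem~1]{Ma17} then found a condition that can be checked directly from the problem data.
Theirs is the only proof of that theorem of which we are aware.

The contribution here is a proof of the same theorem that takes about one page.
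It works with the original semi-infinite constraints and shows explicitly how to improve any design of higher rank.
It needs no $\mathcal{S}$-lemma, SDR tightness result, minimax theorem, duality, or Karush-Kuhn-Tucker (KKT) conditions.

Some ingredients are borrowed.
The equal-power zero-forcing beams come from \cite[Proposition~5]{Ma17}, where they serve to bound a multiplier, and the square that we complete corresponds to the scalar minimization that ends the proof in \cite{Ma17}.
Perturbing a positive semidefinite matrix within its range is the usual device of rank reduction~\cite{Pataki98,Huang10}.
The new step is to remove power along a direction orthogonal to a {\em shifted} copy of the presumed channel.
This one direction works for all admissible channels at once, so a worst channel never has to be identified.

\subsection{Organization and Notations}

Section~\ref{sec:bg} sets up the problem and recalls how it was analyzed before.
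The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.
Other error models are treated in Section~\ref{sec:ext}, and Section~\ref{sec:con} gives closing remarks.
The appendix verifies two supplementary remarks and is not needed for the theorem.

We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the Euclidean and maximum norms, $(\cdot)^H$ for the conjugate transpose, and $\lambda_{\max}(\cdot)$ for the largest eigenvalue.
For Hermitian matrices, ${\bm X}\succeq{\bm Y}$ says that ${\bm X}-{\bm Y}$ is positive semidefinite.
User indices run over $1,\ldots,K$.

\section{Background Review}
\label{sec:bg}

\subsection{System Model}

A base station with $N$ antennas sends independent Gaussian signals, with covariances $\cW=(\bW_1,\ldots,\bW_K)$, to $K$ single-antenna users.
If user $i$ has channel $\bh\in\Cbb^N$ and noise power $\sigma_i^2$, its rate is
\[
{\sf R}_i(\cW,\bh)=\log_2\left(1+\frac{\bh^H\bW_i\bh}{\sigma_i^2+\sum_{j\neq i}\bh^H\bW_j\bh}\right).
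\]
The base station knows only that this channel lies in the ball
\[
\setU_i=\{\bh\in\Cbb^N \mid \|\bh-\bbh_i\|_2\leq\eps_i\}
\]
of radius $\eps_i>0$ around a presumed channel $\bbh_i$.
As in \cite[Theorem~1]{Ma17}, we take $\sigma_i^2>0$ for all $i$ throughout.

\subsection{The Robust Rate-Constrained Problem}

Given rate targets $r_i>0$, put $\gamma_i=2^{r_i}-1>0$ and
\[
P(\cW)=\sum_{i=1}^K{\rm Tr}(\bW_i),\qquad
g_i(\cW,\bh)=\bh^H\Big(\bW_i-\gamma_i\sum_{j\neq i}\bW_j\Big)\bh .
\]
Both functions are linear in $\cW$, and ${\sf R}_i(\cW,\bh)\geq r_i$ is the same as $g_i(\cW,\bh)\geq\gamma_i\sigma_i^2$.
The design of least power that meets all targets in the worst case thus solves
\begin{equation}\label{eq:main}
\begin{aligned}
\min_{\bW_1,\ldots,\bW_K\succeq\bzero} &~ P(\cW)\\
{\rm s.t.}\quad &~ g_i(\cW,\bh)\geq\gamma_i\sigma_i^2 \quad\text{for all $\bh\in\setU_i$ and all $i$.}
\end{aligned}
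\end{equation}

\subsection{Problem Statement and Known Results}
\label{sec:known}

We ask when every optimal solution to Problem~\eqref{eq:main} consists of rank-one matrices.
Song {\em et al.}~\cite{Song12} converted the problem to a semidefinite program by the $\mathcal{S}$-lemma and deduced from its KKT conditions that
\begin{equation}\label{eq:song}
\eps_i^2<\gamma_i\sigma_i^2/v^\star \quad\text{for all $i$}
\end{equation}
suffices, where $v^\star$ is the optimal value.

Ma {\em et al.}~\cite{Ma17} reached a condition free of $v^\star$ in four stages.
First, a tightness theorem for SDR replaces each ball by a convex set of channel matrices.
Second, Sion's minimax theorem and a semicontinuity argument show that a robust solution also solves a problem with fixed channel matrices.
Third, the KKT conditions of that problem force rank one when its multipliers are small.
Fourth, the multipliers are bounded through another primal-dual pair of programs.
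None of these results is used below.

\section{Main Result}
\label{sec:main}

Let $\bbPi_i$ be the orthogonal projector onto the orthogonal complement of ${\rm span}\{\bbh_j \mid j\neq i\}$, and define
\[
\beta_i=\|\bbPi_i\bbh_i\|_2,\qquad
\eta_i=1+K+\Big(K-\frac1K\Big)\gamma_i .
\]
Thus $\beta_i$ is the distance from $\bbh_i$ to the span of the other presumed channels.

\begin{Theorem}[Ma, Pan, So and Chang \cite{Ma17}]\label{thm:main}
If
\begin{equation}\label{eq:cond}
\beta_i^2/\eps_i^2>\eta_i,\quad i=1,\ldots,K,
\end{equation}
then every optimal solution $\cW^\star$ to Problem~\eqref{eq:main} satisfies ${\rm rank}(\bW_i^\star)=1$ for all $i$.
\end{Theorem}

\noindent
{\bf Remark 1:} \
For each $i$ with $\beta_i\geq(K+1)\eps_i$, the $i$th inequality in \eqref{eq:cond} can be exchanged for
\begin{equation}\label{eq:cond2}
\beta_i/\eps_i>1+\sqrt{(K-1)\gamma_i}.
\end{equation}
This refinement is \cite[Remark~1]{Ma17}.
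Appendix~\ref{apx:refine} obtains it by changing one parameter in our proof.

\medskip
\noindent
{\bf Remark 2:} \
The statement in \cite{Ma17} assumes that an optimal solution exists.
Under \eqref{eq:cond} there is in fact exactly one; see Appendix~\ref{apx:unique}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We proceed in two parts.
Part one shows that a single unit-power design with enough margin rules out optimal solutions of higher rank.
Part two checks that zero forcing has this margin.

\subsection{Part One: A Power Exchange}

\begin{Prop}\label{prop:exchange}
Suppose that there are matrices $\cD=(\bD_1,\ldots,\bD_K)$ with $\bD_i\succeq\bzero$ and $P(\cD)=1$, vectors $\bc_1,\ldots,\bc_K\in\Cbb^N$, and a number $\delta>0$ such that
\begin{equation}\label{eq:margin}
g_i(\cD,\bh)-\|\bh-\bc_i\|_2^2\geq\delta\quad\text{for all $\bh\in\setU_i$ and all $i$.}
\end{equation}
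Then every optimal solution $\cW^\star$ to Problem~\eqref{eq:main} satisfies ${\rm rank}(\bW_i^\star)=1$ for all $i$.
\end{Prop}

\noindent
{\em Proof of Proposition~\ref{prop:exchange}:} \
No $\bW_k^\star$ is zero, since that would give $g_k(\cW^\star,\bh)\leq0<\gamma_k\sigma_k^2$.
Assume that ${\rm rank}(\bW_k^\star)\geq2$ for some $k$.
The range of $\bW_k^\star$ then contains a unit vector $\bv$ with $\bv^H\bc_k=0$.
If $\tau$ is the smallest positive eigenvalue of $\bW_k^\star$, then $\bW_k^\star\succeq\tau\bv\bv^H$.
Hence the matrices
\[
\bW_k'=\bW_k^\star-\tau\bv\bv^H+\tau\bD_k,\qquad
\bW_i'=\bW_i^\star+\tau\bD_i\quad(i\neq k)
\]
are positive semidefinite, and $P(\cW')=P(\cW^\star)$.

Removing $\tau\bv\bv^H$ cannot decrease $g_i$ for $i\neq k$, because it only removes interference.
It decreases $g_k$ by
$\tau|\bv^H\bh|^2=\tau|\bv^H(\bh-\bc_k)|^2\leq\tau\|\bh-\bc_k\|_2^2$.
So, for all $i$ and all $\bh\in\Cbb^N$,
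\begin{equation}\label{eq:gain}
g_i(\cW',\bh)\geq g_i(\cW^\star,\bh)+\tau\left[\,g_i(\cD,\bh)-\|\bh-\bc_i\|_2^2\,\right].
\end{equation}
For $\bh\in\setU_i$, the right-hand side is at least $\gamma_i\sigma_i^2+\tau\delta$.
Therefore $\theta\cW'$ is feasible for
\[
\theta=\max_i\frac{\gamma_i\sigma_i^2}{\gamma_i\sigma_i^2+\tau\delta}<1 .
\]
Its power is $\theta P(\cW^\star)<P(\cW^\star)$, which contradicts optimality.
\hfill$\blacksquare$

\subsection{Part Two: The Margin of Zero Forcing}
\label{sec:part2}

By \eqref{eq:cond}, every $\beta_i$ is positive.
The zero-forcing beams $\bu_i=\bbPi_i\bbh_i/\beta_i$ are unit vectors with $\bu_i^H\bbh_i=\beta_i$ and $\bu_j^H\bbh_i=0$ for $j\neq i$.
Choose
\[
\bD_i=\frac1K\bu_i\bu_i^H,\qquad \bc_i=\bbh_i-b_i\bu_i,\qquad b_i=\frac{\beta_i}{K+1}.
\]
Fix $i$ and $\bh\in\Cbb^N$, and write $\be=\bh-\bbh_i$ and $z=\bu_i^H\be$.
Then
\begin{align}
Kg_i(\cD,\bh)&=|\beta_i+z|^2-\gamma_i\sum_{j\neq i}|\bu_j^H\be|^2
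\;\geq\;|\beta_i+z|^2-(K-1)\gamma_i\|\be\|_2^2, \label{eq:zf}\\
K\|\bh-\bc_i\|_2^2&=K\|\be\|_2^2+2Kb_i\,{\rm Re}(z)+Kb_i^2. \label{eq:dist}
\end{align}
Since $\beta_i=(K+1)b_i$, completing the square gives
\[
|\beta_i+z|^2-2Kb_i\,{\rm Re}(z)-Kb_i^2=|z+b_i|^2+K(K+1)b_i^2\;\geq\;\frac{K\beta_i^2}{K+1}.
\]
Subtract \eqref{eq:dist} from \eqref{eq:zf}, use $K+(K-1)\gamma_i=K\eta_i/(K+1)$, and divide by $K$.
The result is
\begin{equation}\label{eq:key}
g_i(\cD,\bh)-\|\bh-\bc_i\|_2^2\;\geq\;\frac{\beta_i^2-\eta_i\|\bh-\bbh_i\|_2^2}{K+1}.
\end{equation}
Thus \eqref{eq:margin} holds with $\delta=\min_i(\beta_i^2-\eta_i\eps_i^2)/(K+1)$, which is positive by \eqref{eq:cond}.
Proposition~\ref{prop:exchange} now yields Theorem~\ref{thm:main}.
\hfill$\blacksquare$

\subsection{Discussion: What the Exchange Reveals}

The shift from $\bbh_i$ to $\bc_i$ is what produces the exact constant $\eta_i$.
With $b_i=0$, the bounds \eqref{eq:zf}--\eqref{eq:dist} would call for $\beta_i/\eps_i>1+\sqrt{K+(K-1)\gamma_i}$, which is more than \eqref{eq:cond} provides when $\gamma_i$ is small.
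The added beam helps user $i$ least when the error points along $-\bu_i$.
Moving $\bc_i$ in that direction makes the loss small where the gain is small.

Proposition~\ref{prop:exchange} also contains the condition \eqref{eq:song} of Song {\em et al.}
Take $\cD=\cW^\star/v^\star$ and $\bc_i=\bbh_i$.
The left-hand side of \eqref{eq:margin} is then at least $\gamma_i\sigma_i^2/v^\star-\eps_i^2>0$.
So the two known conditions come from the same exchange: the freed power is spent on the optimal design itself in \eqref{eq:song}, and on zero forcing in \eqref{eq:cond}.

Finally, the factor $K-1$ in \eqref{eq:zf} can be replaced by $\lambda_i=\lambda_{\max}(\sum_{j\neq i}\bu_j\bu_j^H)\leq K-1$.
For linearly independent presumed channels, Theorem~\ref{thm:main} therefore holds with $\eta_i$ lowered to $(1+1/K)(K+\lambda_i\gamma_i)$.
For example, $\lambda_i=1$ when $K\geq2$ and the presumed channels are orthogonal.

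\section{Application to Other Channel Error Models}
\label{sec:ext}

We now recover the extensions in \cite[Corollaries~2--4]{Ma17}.

\subsection{Models Contained in a Ball}

Section~\ref{sec:proof} used only two properties of $\setU_i$: it is nonempty, and its points lie within distance $\eps_i$ of $\bbh_i$.
We have therefore also proved the following.

\begin{Corollary}\label{cor:subset}
Theorem~\ref{thm:main} remains true when each $\setU_i$ is an arbitrary nonempty subset of the ball of radius $\eps_i$ around $\bbh_i$.
\end{Corollary}

For the ellipsoid $\|\bC_i^{-1/2}(\bh-\bbh_i)\|_2\leq1$ with $\bC_i$ positive definite, take $\eps_i^2=\lambda_{\max}(\bC_i)$.
For the quantized-feedback model, in which $\|\bh-\bbh_i\|_2\leq\rho\|\bbh_i\|_2$ and $\|\bh\|_2=\|\bbh_i\|_2$, take $\eps_i=\rho\|\bbh_i\|_2$.
These two choices give \cite[Corollaries~2 and~3]{Ma17}.
For the box $\|\bh-\bbh_i\|_\infty\leq\rho_i$, take $\eps_i^2=N\rho_i^2$.

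\subsection{The Safe Approximation of the Box Model}

For the box, \cite{Ma17} considers a tractable restriction of Problem~\eqref{eq:main}, with constraints
\begin{equation}\label{eq:safe}
{\rm Tr}\Big(\bH\Big(\bW_i-\gamma_i\sum_{j\neq i}\bW_j\Big)\Big)\geq\gamma_i\sigma_i^2
\quad\text{for all $\bH\in\setV_i$ and all $i$.}
\end{equation}
Here $\setV_i$ consists of the Hermitian matrices $\bH$ for which some ${\bm m}\in\Cbb^N$ satisfies
\[
\bH\succeq{\bm m}{\bm m}^H,\qquad
[\bH]_{nn}-2\,{\rm Re}([\bbh_i]_n^*[{\bm m}]_n)+|[\bbh_i]_n|^2\leq\rho_i^2,\quad n=1,\ldots,N.
\]

\begin{Corollary}\label{cor:box}
Theorem~\ref{thm:main}, with $\eps_i^2=N\rho_i^2$, remains true when the rate constraints of Problem~\eqref{eq:main} are replaced by \eqref{eq:safe}.
\end{Corollary}

\noindent
{\em Proof of Corollary~\ref{cor:box}:} \
Since $\bbh_k\bbh_k^H\in\setV_k$, no $\bW_k^\star$ is zero.
If some $\bW_k^\star$ has rank at least two, form $\cW'$ as in Section~\ref{sec:proof}.
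Given $\bH\in\setV_i$ and its vector ${\bm m}$, let $\bh$ be a random vector with mean ${\bm m}$ and covariance $\bH-{\bm m}{\bm m}^H$.
The left-hand side of \eqref{eq:safe} equals $\Ebb[g_i(\cW,\bh)]$, and summing the $N$ scalar inequalities that define $\setV_i$ gives $\Ebb[\|\bh-\bbh_i\|_2^2]\leq\eps_i^2$.
Both \eqref{eq:gain} and \eqref{eq:key} hold on all of $\Cbb^N$, so taking expectations yields $\Ebb[g_i(\cW',\bh)]\geq\gamma_i\sigma_i^2+\tau\delta$.
Once again $\theta\cW'$ is feasible and uses less power than $\cW^\star$, a contradiction.
\hfill$\blacksquare$

\section{Conclusion}
\label{sec:con}

We have derived the rank-one theorem of Ma, Pan, So and Chang from one exchange of power and one completed square.
Under their condition, a covariance of rank two or more always spends some power in a direction where it does less good than it would on the zero-forcing beams.
Proposition~\ref{prop:exchange} leaves $\cD$ and the vectors $\bc_i$ free.
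Other choices, such as regularized zero forcing with unequal powers, may account for more of the rank-one instances seen in simulations.

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Remark 1}
\label{apx:refine}

Let user $i$ satisfy $\beta_i\geq(K+1)\eps_i$ and \eqref{eq:cond2}.
In Section~\ref{sec:part2}, keep $\cD$ and take $b_i=\eps_i$ for this user.
The other users are unaffected, and \eqref{eq:zf}--\eqref{eq:dist} still hold.
Expanding both sides shows that
\begin{align*}
&|\beta_i+z|^2-2K\eps_i\,{\rm Re}(z)-K\eps_i^2\\
&\qquad=|z+\eps_i|^2+2\big(\beta_i-(K+1)\eps_i\big)\big(\eps_i+{\rm Re}(z)\big)+(\beta_i-\eps_i)^2+K\eps_i^2 .
\end{align*}
For $\bh\in\setU_i$ we have $|z|\leq\|\be\|_2\leq\eps_i$, so the first two terms on the right are nonnegative.
Subtracting \eqref{eq:dist} from \eqref{eq:zf} gives
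\[
K\left[\,g_i(\cD,\bh)-\|\bh-\bc_i\|_2^2\,\right]\geq(\beta_i-\eps_i)^2-(K-1)\gamma_i\eps_i^2 ,
\]
which is a positive constant by \eqref{eq:cond2}.
Hence \eqref{eq:margin} holds for some $\delta>0$, and Proposition~\ref{prop:exchange} applies.
\hfill$\blacksquare$

\subsection{Proof of Remark 2}
\label{apx:unique}

By \eqref{eq:margin}, the design $\alpha\cD$ is feasible for $\alpha=\max_i\gamma_i\sigma_i^2/\delta$.
The feasible designs of power at most $\alpha$ form a nonempty compact set, so an optimal solution exists.

Let $\cW$ and $\widetilde{\cW}$ both be optimal.
Their average is optimal too, so its components have rank one.
This forces $\widetilde{\bW}_i=a_i\bW_i$ with $a_i>0$.
As is customary in power control (cf.~\cite{Yates95}), consider the componentwise minimum $\widehat{\bW}_i=\min\{1,a_i\}\bW_i$.
Under $\widehat{\cW}$, each user has the same signal as in one of the two optimal designs, and no more interference than in that design.
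So $\widehat{\cW}$ is feasible, and $P(\widehat{\cW})\geq P(\cW)$ forces $a_i\geq1$ for all $i$.
Since $P(\widetilde{\cW})=P(\cW)$, every $a_i$ equals $1$.
\hfill$\blacksquare$

\end{document}
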